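# Tilting bundles and categorical absorptions of toric singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every isolated cyclic quotient singularity, in any dimension, lies on a projective toric variety with a tilting bundle. In dimension three we prove this for all toric singularities, and an isolated one can be made the only singular point. So these singularities are absorbed by finite dimensional algebras. The main tool is a theorem that lifts tilting bundles along birational morphisms of singular varieties.

## 1. Introduction

A tilting bundle $T$ on a projective variety $X$ gives an equivalence $D^b(X)\cong D^b(\operatorname{End}T)$ with the derived category of a finite dimensional algebra. For singular $X$, this is the strongest form of a *Kawamata type semiorthogonal decomposition* (KSOD)
$$D^b(X)=\langle \mathbf P,D^b(R_1),\dots,D^b(R_n)\rangle ,$$
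where $\mathbf P$ consists of perfect complexes and the $R_i$ are finite dimensional algebras [KPS]. The components $D^b(R_i)$ absorb the singularities of $X$ in the sense of Kuznetsov and Shinder [KS].

A basic problem is to decide which singularities occur on such varieties. There are global obstructions from negative K-theory [KPS]. There are also local ones: in odd dimension, the node is the only ADE-hypersurface singularity that occurs on a Gorenstein variety with a KSOD [KKP].

Karmazyn, Kuznetsov and Shinder treated cyclic quotient singularities of surfaces [KKS]. In higher dimensions, the first examples were nodes [KPS, KS] and Kawamata's $\mathbb P(1,1,1,3)$ [Kaw]. Kalck and Pavic added anticanonical cones over certain Fano varieties and, in an appendix with Kawamata, the singularities $\frac1m(1,\dots,1)$ [KP]. All of these higher dimensional examples are cones over smooth varieties, so they are resolved by a single blow-up. In this paper we treat singularities with arbitrarily complicated resolutions.

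### 1.1. Main results

We work over an algebraically closed field $\Bbbk$ of characteristic zero.

**Theorem 1.1** (Theorem 4.1). *Let $a_1,\dots,a_d$ be coprime to $m$. The cyclic quotient singularity $\mathbb A^d/\mu_m$ of type $\frac1m(a_1,\dots,a_d)$ is an open subset of a projective $\mathbb Q$-factorial toric variety with a tilting bundle.*

These are exactly the isolated $\mathbb Q$-factorial toric singularities. For threefolds we settle the toric case completely.

**Theorem 1.2** (Theorem 5.5). *Every affine toric threefold $U$ is an open subset of a projective toric threefold $X$ with a tilting bundle. If $U$ has an isolated singularity, then $X$ can be chosen smooth away from that point.*

This covers all terminal quotient singularities and all isolated Gorenstein toric singularities of dimension three. In the latter case $X$ is Gorenstein.

For $d\ge4$, the variety in Theorem 1.1 has further singularities, in general non-isolated. We do not know whether they can be removed, or whether Theorem 1.2 holds in higher dimensions. In contrast to [KP], we do not describe the algebras by quivers and relations.

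Both theorems rest on the following result. Call a bounded t-structure *pointed* if its heart has finite length and has no negative extensions with skyscraper sheaves (Definition 2.1).

**Theorem 1.3** (Theorem 2.4). *Let $f\colon X\to Y$ be a morphism of projective varieties with $Rf_*\mathcal O_X=\mathcal O_Y$. Assume that $Rf_*\colon D^b(X)\to D^b(Y)$ is a Verdier localization whose kernel has a pointed t-structure. If $Y$ has a tilting bundle, then so does $X$.*

### 1.2. Method and earlier work

In [KKS] and the main part of [KP], decompositions descend from a resolution. We go in the opposite direction. We first construct a tilting bundle on a variety with a different singularity, and then obtain the given singularity on a modification of it.

Several ingredients have precedents.

- Gluing t-structures, and testing local freeness on skyscrapers, follow Toda and Uehara [TU]. Gluing along a Verdier quotient is close to Jin's reduction of simple-minded collections [Jin].
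- Tilting bundles are known to lift along blow-ups of smooth varieties, see [HP] for surfaces and [Bl] for centres with tilting bundles.
- The bundles in Section 3 are modelled on those in the appendix of [KP].
- Section 5 uses the reflexive sheaves of [KKS], a variant of Efimov's localization theorem [Ef], and the Fujiki–Oka resolution [Fu, Oka]. Enlarging a cone one ray at a time is in the spirit of [GM].

### 1.3. Application to singularity categories

A normal surface singularity is *sandwiched* if it occurs on a normal surface with a birational morphism to $\mathbb P^2$, cf. [Sp].

**Corollary 1.4.** *Let $\widehat{\mathcal O}$ be the complete local ring of a sandwiched surface singularity or of an isolated toric threefold singularity. Then it is the only singularity of a projective variety with a tilting bundle $T$, and $D^{\rm sg}(\widehat{\mathcal O})\cong D^{\rm sg}(\operatorname{End}T)$.*

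*Proof.* For threefolds use Theorem 1.2. For surfaces, take a projective birational morphism $f\colon X\to\mathbb P^2$ with $X$ normal and having no other singular point. The Leray spectral sequence of a resolution gives $R^1f_*\mathcal O_X=0$, so Corollary 2.7 and Theorem 2.4 apply. In both cases $D^{\rm sg}(X)\cong D^{\rm sg}(\operatorname{End}T)$ is idempotent complete [Ch, Corollary 2.4]. Hence it is equivalent to $D^{\rm sg}(\widehat{\mathcal O})$ by [Or]. ∎

### Notation

From now on $f_*$ and $f^*$ are derived. We write $D^-(X)$ for bounded above complexes of coherent sheaves, and $D^{\le n}$, $D^{\ge n}$ for the standard t-structure.

A vector bundle $T$ is *partial tilting* if $\operatorname{Ext}^{>0}(T,T)=0$. It is *tilting* if it also generates $D(\operatorname{Qcoh}X)$. If $X$ is projective over an affine variety, a tilting bundle identifies $D^-(X)$ and $D^b(X)$ with the corresponding derived categories of finitely generated $\operatorname{End}T$-modules [TU, Lemma 3.3].

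Toric varieties are normal, and we refer to [CLS] for standard facts. We identify a $\mathbb Q$-Cartier divisor $\sum c_uD_u$ with the piecewise linear function having value $c_u$ on the primitive ray generator $u$. Ample divisors then correspond to strictly convex functions. All proper toric morphisms $f$ below come from surjective maps of lattices, so $f_*\mathcal O=\mathcal O$ by Demazure vanishing.

## 2. Pointed t-structures imply tilting

Let $X$ be a projective variety of dimension $d$.

**Definition 2.1.** A bounded t-structure on a thick subcategory $\mathbf K\subset D^b(X)$ is *pointed* if every object $H$ of its heart has finite length and satisfies
$$\operatorname{Hom}(H,\mathcal O_x[i])=0=\operatorname{Hom}(\mathcal O_x,H[i])$$
for all $i<0$ and all closed points $x$.

For $\mathbf K=D^b(X)$, the vanishing says that all $\mathcal O_x$ lie in the heart. Grothendieck duality fixes the $\mathcal O_x$, so it takes pointed t-structures to pointed t-structures. The first vanishing and duality give
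$$\mathbf K^{\le0}\subset D^{\le0},\qquad \mathbf K^{\ge0}\subset D^{\ge -d}. \tag{2.1}$$

**Proposition 2.2.** *The variety $X$ has a tilting bundle if and only if $D^b(X)$ has a pointed t-structure.*

*Proof.* If $T$ is a tilting bundle, the standard t-structure of $D^b(\operatorname{End}T)$ is pointed.

Conversely, let $(\mathbf D^{\le0},\mathbf D^{\ge0})$ be pointed with heart $\mathbf A$. As a Hom-finite length category, $\mathbf A$ has a faithful exact linear functor $\omega$ to finite dimensional vector spaces [EGNO, Theorem 1.9.15].

We use the following representability theorem ([Ne], see also [Ro, Corollary 7.51]). A covariant linear homological functor $H$ on $D^b(X)$ with $\sum_i\dim H(F[i])<\infty$ for all $F$ has the form $\operatorname{Hom}(T,-)$, with $T$ perfect. So there is a perfect $T$ with
$$\operatorname{Hom}(T,F[i])\cong\omega\, H^i_{\mathbf A}(F).$$
Taking $F=\mathcal O_x$ shows that $T$ is a vector bundle. Since $\operatorname{Hom}(T,\mathbf D^{\ge1})=0$, we have $T\in\mathbf D^{\le0}$. Hence $T$ is partial tilting.

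Let $F_0\in\mathbf D^{\le0}$ be perfect. Define $F_{j+1}$ as the cone of the evaluation map $\operatorname{Hom}(T[j],F_j)\otimes T[j]\to F_j$. By induction $F_j\in\mathbf D^{\le-j}\subset D^{\le -j}$. So $F_0\to F_j$ vanishes for $j\gg0$, and $F_0\in\operatorname{thick}(T)$. Thus $T$ generates. ∎

### 2.1. Lifting tilting bundles

Let $f\colon X\to Y$ be a morphism of projective varieties with $f_*\mathcal O_X=\mathcal O_Y$. Then $f^*$ is fully faithful, and the triangle
$$f^*f_*F\to F\to \mathsf KF$$
defines an exact endofunctor $\mathsf K$ of $D^-(X)$ with $f_*\mathsf K=0$. A morphism $F\to G$ that is killed by $f_*$ factors through $\mathsf KF$. We write $\ker f_*$ for the kernel in $D^b(X)$.

**Definition 2.3.** The morphism $f$ is *pointed* if $f_*$ induces an equivalence $D^b(X)/\ker f_*\cong D^b(Y)$ and $\ker f_*$ has a pointed t-structure.

**Theorem 2.4.** *If $f$ is pointed and $Y$ has a tilting bundle, then $X$ has a tilting bundle.*

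*Proof.* Fix pointed t-structures on $\mathbf K=\ker f_*$ and on $\mathbf Y=D^b(Y)$. Since $f_*$ is a Verdier localization, a morphism in $D^b(X)$ that is killed by $f_*$ factors through $\mathbf K$.

*Step 1.* We claim that every $F\in D^b(X)$ fits into triangles
$$F'\to F\to S,\qquad S\in\mathbf K^{\ge1},\quad \operatorname{Hom}(F',\mathbf K^{\ge1})=0, \tag{2.2}$$
$$S\to F\to F'',\qquad S\in\mathbf K^{\le0},\quad \operatorname{Hom}(\mathbf K^{\le0},F'')=0. \tag{2.3}$$
Every morphism from $F$ to $\mathbf K^{\ge1}$ factors through $\mathsf KF$. By (2.1), it factors through the standard truncation $G=\tau_{\ge-d}\mathsf KF$, which is bounded. The map $F\to G$ is killed by $f_*$, so it factors through some $S_0\in\mathbf K$. Truncating $S_0$ in $\mathbf K$ gives a left $\mathbf K^{\ge1}$-approximation of $F$.

The category $D^b(X)$ is Krull–Schmidt, and $\mathbf K^{\ge1}$ is closed under extensions and summands. So a minimal approximation gives (2.2) by Wakamatsu's lemma [IY, Proposition 2.3]. Grothendieck duality commutes with $f_*$, and it gives (2.3).

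*Step 2.* Put
$$\mathbf D^{\le0}=\{F\mid f_*F\in\mathbf Y^{\le0},\ \operatorname{Hom}(F,\mathbf K^{\ge1})=0\},$$
$$\mathbf D^{\ge1}=\{G\mid f_*G\in\mathbf Y^{\ge1},\ \operatorname{Hom}(\mathbf K^{\le0},G)=0\}.$$
These classes are stable under $[1]$ and $[-1]$, respectively. A morphism $F\to G$ between such objects is killed by $f_*$, so it factors through some $S\in\mathbf K$. The map $F\to S$ factors through the truncation of $S$ in $\mathbf K^{\le0}$. So the morphism is zero.

Now let $F$ be arbitrary. The truncation map $\tau_{\le0}f_*F\to f_*F$ in $\mathbf Y$ lifts to a map $F_1\to F$. By (2.2) we may assume $F_1\in\mathbf D^{\le0}$. Let $F_2$ be its cone, and apply (2.3) to get $S\to F_2\to F_2''$. Then $F_2''\in\mathbf D^{\ge1}$. The fibre of $F\to F_2''$ is an extension of $S$ by $F_1$, so it lies in $\mathbf D^{\le0}$.

We have obtained a t-structure, and it is bounded by (2.1). Its heart $\mathbf A$ contains all $\mathcal O_x$. Both $f_*$ and the inclusion of $\mathbf K$ are t-exact.

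*Step 3.* Let $\mathbf H$ be the heart of $\mathbf K$, and let $F\in\mathbf A$. By (2.2) for $F[-1]$, all maps from $F$ to $\mathbf H$ factor through one object $S\in\mathbf K^{\ge0}$. So every quotient of $F$ lying in $\mathbf H$ is a quotient of $H^0_{\mathbf A}(S)$, and these quotients have bounded length. Dually, the subobjects of $F$ lying in $\mathbf H$ have bounded length.

Any monotone chain of subobjects in $\mathbf A$ becomes stationary after applying $f_*$. From then on its subquotients lie in $\mathbf H$, so the chain stops. Thus $\mathbf A$ has finite length, and Proposition 2.2 applies. ∎

### 2.2. Recognizing pointed morphisms

From now on we also assume that every subvariety of $Y$ is the birational image of a subvariety of $X$. This holds if $f$ is an isomorphism outside a finite subset of $Y$. It also holds if $f$ is toric and birational, since then every orbit of $Y$ is the isomorphic image of an orbit of $X$.

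Let $\mathbf S\subset\ker f_*$ be thick. Call $F\in D^-(X)$ *$\mathbf S$-negligible* if every morphism from $F$ to a bounded complex factors through $\mathbf S$.

**Lemma 2.5.** *The $\mathbf S$-negligible objects form a thick subcategory. If it contains $\mathsf KF$ for all $F\in D^b(X)$, then $f_*$ is a Verdier localization with kernel $\mathbf S$.*

*Proof.* For the first claim only extensions need an argument. Consider a triangle $F_1\to F\to F_2$ with $F_1,F_2$ negligible, and a map $F\to G$ with $G$ bounded. Composing with a suitable map $G\to G_1$ with cone in $\mathbf S$ kills $F_1\to G$. A further such map $G_1\to G_2$ kills the induced map $F_2\to G_1$. So $F\to G$ factors through the fibre of $G\to G_2$, which lies in $\mathbf S$.

Now consider $D^b(X)/\mathbf S\to D^b(Y)$. A map $F\to G$ killed by $f_*$ factors through $\mathsf KF$, hence through $\mathbf S$. So the functor is faithful.

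A map $f_*F\to f_*G$ corresponds to a map $f^*f_*F\to G$. Its restriction to $\mathsf KF[-1]$ is killed by some $G\to G'$ with cone in $\mathbf S$. So it extends to $F\to G'$, and the functor is full.

If a subvariety $Z'\subset X$ maps birationally onto $Z\subset Y$, the cone of $\mathcal O_Z\to f_*\mathcal O_{Z'}$ has smaller support than $Z$. Essential surjectivity follows by dévissage. ∎

**Proposition 2.6.** *Let $f$ be an isomorphism outside a closed subset $\Gamma\subset Y$. Let $V\supset\Gamma$ be an open subset that is projective over an affine variety. Assume that $f^{-1}(V)$ has a tilting bundle $\mathcal E=f^*T_V\oplus\mathcal M$, where $T_V$ generates $D(\operatorname{Qcoh}V)$. Then $f$ is pointed.*

*Proof.* Complexes killed by $f_*$ are supported over $\Gamma$, so we may work on $f^{-1}(V)$. Under $\operatorname{RHom}(\mathcal E,-)$, they are the complexes of $\operatorname{End}\mathcal E$-modules whose cohomology is killed by the idempotent of $f^*T_V$. This condition is preserved by truncation.

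So $\ker f_*$ inherits a bounded t-structure. The modules in its heart are finite dimensional, because the corresponding complexes have proper support. Skyscrapers on $f^{-1}(V)$ also correspond to modules, so this t-structure is pointed.

Finally, a map from $\mathsf KF$ to a bounded complex factors through one of these truncations of $\mathsf KF$. Hence Lemma 2.5 applies with $\mathbf S=\ker f_*$. ∎

**Corollary 2.7.** *If $f$ is an isomorphism outside a finite subset of $Y$ and has fibres of dimension at most one, then $f$ is pointed.*

*Proof.* Let $V$ be an affine neighbourhood of the finite set. By Van den Bergh [VdB, Proposition 3.2.5], the conditions on the fibres and on $f_*\mathcal O_X$ give a tilting bundle $\mathcal O\oplus\mathcal M$ on $f^{-1}(V)$. ∎

## 3. Tilting on weighted blow-ups and relative cones

**Proposition 3.1.** *Let $i\colon D\hookrightarrow X$ be an effective Cartier divisor on a quasi-projective variety, with normal bundle $\mathcal N$. Let $T$ be a partial tilting bundle on $X$ that restricts to a generator on $X\setminus D$. Let $B$ be a tilting bundle on $D$, with an exact sequence $0\to K\to T^{\oplus r}|_D\to B\to0$. Assume:*

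1. *$\operatorname{Hom}_X(T,T^{\oplus r})\to\operatorname{Hom}_D(T|_D,B)$ is surjective, and $\operatorname{Ext}_D^{>0}(T|_D,B)=0$;*
2. *$\operatorname{Ext}_D^{>0}\big(B,(T|_D\oplus K)\otimes\mathcal N\big)=0$.*

*Then $T\oplus G$ is a tilting bundle on $X$, where $G=\ker(T^{\oplus r}\to i_*B)$.*

*Proof.* Since $D$ is Cartier, $G$ is locally free, and there is an exact sequence
$$0\to B\otimes\mathcal N^{-1}\to G|_D\to K\to0. \tag{3.1}$$
By (1) we have $\operatorname{Ext}^{>0}(T,G)=0$. For every complex $F$, duality gives
$$\operatorname{Ext}^{j+1}_X(i_*B,F)\cong\operatorname{Ext}^j_D(B,i^*F\otimes\mathcal N). \tag{3.2}$$
Let $F=T$ or $F=G$, and let $j>0$. The right hand side vanishes by (2), (3.1) and $\operatorname{Ext}^{>0}(B,B)=0$. Since $\operatorname{Ext}^j(T,F)=0$, we get $\operatorname{Ext}^j(G,F)=0$.

Suppose that $F\in D(\operatorname{Qcoh}X)$ satisfies $\operatorname{RHom}(T\oplus G,F)=0$. Then (3.2) gives $i^*F=0$. So $F$ is the pushforward of its restriction to $X\setminus D$. As $T$ generates there, $F=0$. ∎

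We apply this twice. Let $a_1=1,a_2,a_3,\dots$ be coprime to $m$. Put
$$N_n=\mathbb Z^n+\mathbb Z\cdot\tfrac1m(a_1,\dots,a_n),\qquad \tau_n=\operatorname{cone}(e_1,\dots,e_n).$$

**Lemma 3.2.** *There are positive integers $1=w_1\mid w_2\mid w_3\mid\cdots$ with $w_i\equiv a_i \pmod m$ and the following property. For $n\ge2$, let $W_n$ be the toric variety of the star subdivision of $\tau_n$ at $\frac1m(w_1,\dots,w_n)$. Then $W_n$ has a tilting bundle with direct summand $\mathcal O$, and its divisor $D_{e_n}$ is Cartier.*

*Proof.* Grade $S=\Bbbk[x_1,\dots,x_n,y]$ by $\deg x_i=w_i$ and $\deg y=-m$. Then $W_n=\operatorname{Proj}S_{\ge0}$, and we use this formula to define $W_1=\mathbb A^1$. We have $H^0(W_n,\mathcal O)=S_0$ and $H^{>0}(W_n,\mathcal O)=0$.

By divisibility, $\mathcal O(w_n)$ is an ample line bundle, generated by $x_i^{w_n/w_i}$ on the chart $x_i\ne0$. So $D=\{x_n=0\}$ is a Cartier divisor with affine complement. It is isomorphic to $W_{n-1}$ and has normal bundle $\mathcal O(w_{n-1})^{\otimes w_n/w_{n-1}}$. Every regular function on $D$ extends to $W_n$.

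Suppose that $w_1,\dots,w_{n-1}$ are chosen and that $B$ is a tilting bundle on $W_{n-1}$. After a twist, $B$ is globally generated and has no higher cohomology. Generators of the module $H^0(B)$ give a sequence $0\to K\to\mathcal O^{\oplus r}\to B\to0$. It satisfies (1) for $T=\mathcal O$ and does not depend on $w_n$.

By Serre vanishing, (2) holds once $w_n/w_{n-1}$ is large. Since $w_{n-1}$ is a unit modulo $m$, we can also arrange $w_n\equiv a_n$. ∎

Next let $\pi\colon\tilde Z\to Z$ be a birational morphism of projective toric varieties, with fans $\tilde\Sigma$ and $\Sigma$ in a lattice $N$. Let $\phi$ be an ample Cartier divisor on $\tilde Z$. In $N\oplus\mathbb Ze$ consider the cones
$$\gamma^+=\{(u,t)\mid u\in\gamma,\ t\ge\phi(u)\},\qquad \delta^-=\{(u,t)\mid u\in\delta,\ t\le\phi(u)\},$$
where $\gamma\in\Sigma$ and $\delta\in\tilde\Sigma$ are maximal. Since $\phi$ is strictly convex, these are the maximal cones of a complete fan. We call its toric variety $Y_\phi$ the *relative cone*.

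**Lemma 3.3.** *Assume that $Z$ and $\tilde Z$ have tilting bundles. Let $\psi$ and $\alpha$ be Cartier divisors on $\tilde Z$, with $\alpha$ ample. For $s\gg0$ and $\phi=\psi+s\alpha$, the variety $Y_\phi$ is projective and has a tilting bundle.*

*Proof.* Let $q\colon Y_\phi\to Z$ be the projection. The divisor $D=D_{-e}$ is given by the function $\max(0,\phi(u)-t)$. So it is Cartier and $q$-ample, and $Y_\phi$ is projective. Moreover $D\cong\tilde Z$ has normal bundle $\mathcal O(\phi)$, and $Y_\phi\setminus D$ is affine over $Z$.

Let $T_Z$ be a tilting bundle on $Z$. Then $T=q^*T_Z$ is partial tilting and generates on $Y_\phi\setminus D$. Twist a tilting bundle $B$ on $\tilde Z$ so that $\pi^*T_Z^\vee\otimes B$ is globally generated and has no higher cohomology. The evaluation map
$$\operatorname{Hom}(\pi^*T_Z,B)\otimes\pi^*T_Z\to B$$
is then surjective and satisfies (1). Its kernel does not depend on $s$, so (2) holds for $s\gg0$. ∎

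## 4. Cyclic quotient singularities

Changing the generator of $\mu_m$, we may assume $a_1=1$ in Theorem 1.1. We keep the notation $N_n$ and $\tau_n$.

**Theorem 4.1.** *For every $n\ge2$ there is a projective simplicial fan in $N_n$ that contains $\tau_n$ and whose toric variety $Z_n$ has a tilting bundle. It can be chosen so that $D_{e_n}$ is Cartier away from the fixed point of $\tau_n$.*

*Proof.* For $n=2$, choose a smooth cone containing $\tau_2$ and complete it to the fan of $\mathbb P^2$. Subdivide this cone so that $\tau_2$ is one of the new cones and the others are smooth. Corollary 2.7 and Theorem 2.4 give a tilting bundle.

Suppose that $Z=Z_n$ has been constructed. Let $\tilde Z\to Z$ be the star subdivision at $v=\frac1m(w_1,\dots,w_n)$ from Lemma 3.2. By Proposition 2.6 and Theorem 2.4, $\tilde Z$ has a tilting bundle. The divisor $D_{e_n}$ is Cartier on all of $\tilde Z$.

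Choose $b$ with $ba_n\equiv-a_{n+1}\pmod m$, and an ample Cartier divisor $\alpha$ on $\tilde Z$. Put
$$\phi=bD_{e_n}+sm\alpha,\qquad s\gg0 .$$
By Lemma 3.3, the relative cone $Y_\phi$ has a tilting bundle.

Let $\ell(u)=\sum_i\phi(e_i)u_i$. Strict convexity gives $\phi(v)<\ell(v)$. The cone $\tau_n^+$ is spanned by $e$, by $\hat e_i=(e_i,\phi(e_i))$ and by $\hat v=(v,\phi(v))$. Up to scaling, the only linear relation between these vectors is
$$\sum_i\frac{w_i}m\,\hat e_i=\hat v+(\ell(v)-\phi(v))\,e .$$
So $\tau_n^+$ is the union of the two simplicial cones
$$\sigma=\operatorname{cone}(\hat e_1,\dots,\hat e_n,e),\qquad \kappa=\operatorname{cone}(\hat e_1,\dots,\hat e_n,\hat v),$$
and each proper face of $\tau_n^+$ is a face of one of them.

This subdivision defines a morphism $f\colon Z_{n+1}\to Y_\phi$. It is an isomorphism outside one point, over which the reduced fibre is $\mathbb P^1$. The new fan is simplicial and $D_e$ is $f$-ample, so $Z_{n+1}$ is projective. It has a tilting bundle by Corollary 2.7 and Theorem 2.4.

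It remains to identify $\sigma$. The function $\ell$ is integral on $\mathbb Z^n$, and
$$\ell\big(\tfrac1m(a_1,\dots,a_n)\big)\equiv \frac{ba_n}m\equiv-\frac{a_{n+1}}m \pmod{\mathbb Z}.$$
Hence $(u,t)\mapsto(u,t-\ell(u))$ maps $N_n\oplus\mathbb Ze$ onto $N_{n+1}$. It sends $\sigma$ to $\tau_{n+1}$ and $e$ to $e_{n+1}$.

The proper faces of $\sigma$ are smooth. On the other maximal cones containing $e$, the divisor $D_e$ is given by the integral linear function $t-\phi(u)$. This proves the last assertion. ∎

**Remark 4.2.** Every maximal cone of the threefold $Z_3$ has a smooth two-dimensional face. Indeed, $\kappa$ shares such a face with $\sigma$. Every other maximal cone has a face spanned by $\pm e$ and a vector $(u,\phi(u))$ with $u$ primitive.

## 5. Toric threefold singularities

In this section $N$ has rank three and $M$ is its dual. A *facet* is a two-dimensional face.

### 5.1. Two types of subdivisions

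**Type I.** Let $a,b>0$ be integers and put $v_1=\frac1m(1,a,b)$. Let $N=\mathbb Z^3+\mathbb Zv_1$ and $\gamma=\operatorname{cone}(e_1,e_2,e_3)$. We take the star subdivision of $\gamma$ at $v_1$.

The cone spanned by $v_1,e_2,e_3$ is smooth. The other two new cones share a facet with it and have types
$$\tfrac1a(1,-m,b)\qquad\text{and}\qquad\tfrac1b(1,a,-m). \tag{5.1}$$

**Type II.** Let $\sigma$ be a cone with $k\ge4$ rays and smooth facets. We construct a cone $\gamma\supset\sigma$ with $k-1$ rays and smooth facets.

Let $v_-,v_1,v_2,v_+$ be consecutive primitive generators of $\sigma$. Let $m_-,m_0,m_+\in M$ be the primitive inner normals of the three facets between them. Choose $v_\infty$ with $m_\pm(v_\infty)=0$ and $m_0(v_\infty)<0$.

In the dual polygon, the diagonal $m_-m_+$ separates $m_0$ from the remaining vertices. So all remaining inner normals are positive on $v_\infty$. Evaluating $m_0$ and $m_-$ shows that
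$$v_\infty=\beta v_2-\beta'v_+\quad\text{with }\beta,\beta'>0. \tag{5.2}$$

Complete $v_2,v_+$ to a basis of $N$ by a vector $u_+$ with $m_+(u_+)=-1$. Choose $u_-$ symmetrically. As $n\to\infty$, the planes
$$\operatorname{span}(v_2,\,u_+-nv_+)\qquad\text{and}\qquad\operatorname{span}(v_1,\,u_--nv_-)$$
converge to $m_+^\perp$ and $m_-^\perp$. So for $n\gg0$ their intersection contains a primitive vector $v'$ whose direction is as close to $v_\infty$ as we wish.

Write $v'=h(u_+-nv_+)+cv_2$. The integers $h,c$ are coprime, and $h>0$ by (5.2). It follows that:

- $m_+(v')<0$;
- $\operatorname{cone}(v_+,v')$ is smooth;
- the images of $v_+$ and $v'$ span a smooth cone in $N/\mathbb Zv_2$.

The symmetric statements hold for $v_-$ and $v_1$.

Thus $m_-,m_0,m_+$ are negative on $v'$, and all other inner normals are positive on it. Put $\gamma=\sigma+\mathbb R_{\ge0}v'$. This cone has $k-1$ rays and smooth facets, and it contains $v_1,v_2$ in its interior. We subdivide it into
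$$\sigma,\quad\operatorname{cone}(v_-,v_1,v'),\quad\operatorname{cone}(v_1,v_2,v'),\quad\operatorname{cone}(v_2,v_+,v').$$

Neither type subdivides a proper face of $\gamma$.

**Proposition 5.1.** *Let $f\colon X\to Y$ be a morphism of projective toric threefolds given by a subdivision of type I or II of one maximal cone $\gamma$. Then $f$ is pointed.*

We deduce this from two lemmas. Let $y$ be the fixed point of $\gamma$, and let $W$ be its reduced fibre. It is the union of the divisors $E_i$ of the interior rays $v_i$. Here $i=1$ in type I, and $i=1,2$ in type II. We use two properties.

**(a)** Each $E_i$ has three rays and a smooth maximal cone, so $E_i\cong\mathbb P(1,a_i,b_i)$ with $a_i,b_i$ coprime. The complement of this smooth chart is a curve $C$ of degree one. In type II it is $E_1\cap E_2$ for both surfaces. Fix a torus fixed point $p\in C$. Let $B_i\subset E_i$ be the other invariant curve through $p$, say of degree $a_i$.

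**(b)** For each $i$, some regular function $g_i$ near $W$ vanishes on $W$ and has order exactly one along $E_i$.

To see (b) in type I, take $x_1^m$. In type II, by symmetry let $i=2$. Choose $\mu\in M$ with $\mu(v_2)=1$ and $\mu(v_+)=0$. After adding a multiple of $m_+$, it is positive on all other rays of $\sigma$. By (5.2) we have $\mu(v_\infty)>0$. We take $n$ so large that $\mu(v')>0$, and put $g_2=\chi^\mu$.

Let $R\subset\mathcal O_W$ be the ideal of $\bigcup B_i$, and put $R_i=\mathcal O_{E_i}(-B_i-C)$. The sheaf $R$ is invertible on $W\setminus\{p\}$. There are exact sequences
$$0\to\bigoplus R_i\to R\to\mathcal O_C(-p)\to0,\qquad 0\to\bigoplus\mathcal O_{E_i}(-C)\to\mathcal O_W\to\mathcal O_C\to0. \tag{5.3}$$
The sheaves $\mathcal O_{E_i}(-j)$ are acyclic for $1\le j\le a_i+b_i$. Hence $R$ and the $R_i$ are acyclic, and $\mathcal O_W$ is exceptional in $D^b(W)$.

**Lemma 5.2.** *The sheaves $R$ and $R_i$ generate $\mathcal O_W^\perp\subset D^b(W)$ as a thick subcategory. The thick subcategory $\mathbf S\subset D^b(X)$ that they generate has a pointed t-structure.*

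*Proof.* Consider the thick subcategory of $D^b(W)$ generated by $\mathcal O_W$, $R$ and the $R_i$. By (5.3) it contains $\mathcal O_C(-p)$. The successive quotients of the chain
$$R_i\cong\mathcal O_{E_i}(-(a_i+1)C)\subset\dots\subset\mathcal O_{E_i}(-C)$$
are acyclic line bundles on $C\cong\mathbb P^1$, hence copies of $\mathcal O_C(-p)$. So the subcategory contains $\mathcal O_{E_i}(-C)$, then $\mathcal O_C$, and then all complexes supported on $C$. Since $W\setminus C$ is a disjoint union of affine planes, it is all of $D^b(W)$. This proves the first claim.

We have $\operatorname{End}R=\Bbbk$ and $\operatorname{Hom}(R_i,R_j)=\delta_{ij}\Bbbk$. Moreover $\operatorname{Hom}(R,R_i)=H^0(\mathcal O_{E_i}(-C))=0$. We claim that
$$\operatorname{Ext}^1_X(R,R_i)=0. \tag{5.4}$$

Let $0\to R_i\to F\to R\to0$ be an extension. Multiplication by $g_i$ on $F$ factors through a map $R\to R_i$, so it is zero. Let $F'$ be the image of $F$ in its stalk at the generic point of $E_i$. By (b), $F'$ is an $\mathcal O_{E_i}$-module, and it contains $R_i$. The sheaf $Q=F'/R_i$ is a rank one quotient of the underived restriction of $R$ to $E_i$. So $Q$ is an extension of $\mathcal O_{E_i}(-B_i)$ by a sheaf of finite length.

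Sheaves of finite length have no $\operatorname{Ext}^1$ into $R_i$, because $R_i$ has depth two. The higher local Ext sheaves on $E_i$ from $\mathcal O(-B_i)$ to $R_i$ also vanish. Indeed, $\mathcal O(-B_i)$ is invertible away from $p$. At $p$ it is maximal Cohen–Macaulay, and $R_i$ is locally the canonical module. Hence
$$\operatorname{Ext}^1_{E_i}(\mathcal O(-B_i),R_i)=H^1(\mathcal O_{E_i}(-C))=0 .$$
So $\operatorname{Ext}^1_{E_i}(Q,R_i)=0$. Thus $R_i\to F'$ splits, and therefore $R_i\to F$ splits. This proves (5.4).

It follows that $R$ and the $R_i[1]$ form a simple-minded collection in $D^b(X)$: the only morphisms of degree $\le0$ between them are scalar endomorphisms. The extension closure of such a collection is a finite length heart of the thick subcategory it generates (see e.g. [AN, KY]). This t-structure is pointed, since $R$ and $R_i$ are sheaves and $\operatorname{Hom}(\mathcal O_x,R_i)=0$. ∎

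**Lemma 5.3.** *For every $F\in D^b(X)$, the object $\mathsf KF$ is $\mathbf S$-negligible.*

*Proof.* Since $\mathsf KF$ is supported on $W$, we work over the chart $\operatorname{Spec}A$ of $\gamma$. Choose $\lambda\in M_{\mathbb Q}$ positive on $\gamma\setminus\{0\}$, with all $\lambda(v_i)\le1$. Put
$$I_j=\mathcal O\Big(-\sum_i\lceil j\lambda(v_i)\rceil E_i\Big)\quad\text{for } j\ge0,\qquad I_j=\mathcal O\quad\text{for } j<0 .$$
This filtration is multiplicative, and $I_1$ is the ideal of $W$. Its Rees algebra is locally finitely generated by Gordan's lemma. So every power of $I_1$ contains some $I_j$.

*Step 1: $H^{>0}(I_j)=0$ for $j\ge0$.* Fix a weight $\mu\in M$. Call a ray $u$ of $\gamma$ *bad* if $\mu(u)<0$, and call $v_i$ *bad* if $\mu(v_i)<j\lambda(v_i)$. Let $\Delta$ be the union, over all cones of the subdivision, of the convex hulls of their bad generators. The weight $\mu$ part of $H^r(I_j)$ is $\tilde H^{r-1}(\Delta)$ [CLS, Theorem 9.1.3]. We show that $\Delta$ is empty or contractible.

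The function $\mu-j\lambda$ is negative on all bad rays. So any $v_i$ that lies in a cone spanned by bad rays is itself bad.

In type I, if $v_1$ is bad then $\Delta$ is star-shaped. Otherwise at most two rays are bad, and $\Delta$ is convex or empty.

In type II, if $v'$ is not bad then $\Delta$ is convex or empty. Suppose that $v'$ is bad. Let $L$ be the part of the path $v_-v_1v_2v_+$ spanned by its bad vertices. Each $v_i$ lies in the cone spanned by $v'$ and any two vertices of the path on opposite sides of $v_i$. So $L$ is connected or empty.

- If $L$ is nonempty, then $\Delta$ is the union of a convex subset of $\sigma$ and the cone over $L$ with apex $v'$. They meet in $L$, so $\Delta$ is contractible.
- If $L$ is empty, then $\Delta=\{v'\}$, because the bad rays of $\gamma$ are consecutive.

*Step 2: the case $F=\mathcal O_W$.* Filter $A$ by the ideals $H^0(I_j)$. Then $\operatorname{gr}A$ is a finitely generated connected graded algebra. Take the minimal $M$-graded free resolution of $\Bbbk$ over $\operatorname{gr}A$. Its $r$-th term is generated in degrees $\ge r$. The filtration is finite in each $M$-degree, so this resolution lifts to a filtered resolution $P$ of $\Bbbk$ by finite free $A$-modules.

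The complex $f^*\mathcal O_y=P\otimes_A\mathcal O$ is filtered by subcomplexes $\Phi^j$, where a generator of degree $s$ contributes $I_{j-s}$ to $\Phi^j$. Each quotient $\Phi^j/\Phi^{j+1}$ is a bounded complex of coherent $\mathcal O_W$-modules. By Step 1, its hypercohomology is computed by the degree $j$ part of $\operatorname{gr}P$, so it vanishes for $j>0$. By Lemma 5.2, $\Phi^1/\Phi^j\in\mathbf S$ for all $j\ge1$.

We have $\Phi^0/\Phi^1=\mathcal O_W$, so $\Phi^1\cong\mathsf K\mathcal O_W[-1]$. Consider a morphism $\Phi^1\to G$ with $G$ bounded. The cohomology of $\Phi^1$ is supported on $W$, so the morphism lifts to $R\Gamma_WG$. The latter is a bounded below complex of injective sheaves supported on $W$. A chain map from $\Phi^1$ to it has finitely many nonzero components, and each is killed by a power of $I_1$. So it factors through some $\Phi^1/\Phi^j$. Thus $\mathsf K\mathcal O_W$ is negligible.

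*Step 3: the general case.* For $F\in\mathbf S$ we have $\mathsf KF=F$. By Step 2 and Lemmas 2.5 and 5.2, the claim holds whenever $F$ is supported on $W$.

For arbitrary $F$ and bounded $G$, the finitely generated $A$-module $\operatorname{Hom}(\mathsf KF,G)$ is supported at $y$. So if $g\in A$ vanishes at $y$, then any map $\mathsf KF\to G$ factors through $\mathsf K(\operatorname{Cone}(g^r\colon F\to F))$ for some $r$. Repeating this for generators of the maximal ideal of $y$ reduces us to the case where $F$ is supported on $W$. ∎

*Proof of Proposition 5.1.* By Lemmas 5.3 and 2.5, $f_*$ is a Verdier localization with kernel $\mathbf S$. Now apply Lemma 5.2. ∎

### 5.2. Curves of singularities

**Lemma 5.4.** *Let $\tau$ be a two-dimensional cone in the fan of a projective toric threefold $Y$. Assume that the adjacent maximal cones are $\tau+\mathbb R_{\ge0}u_\pm$, where $u_\pm$ have lattice height $\pm1$ over $\tau$. Assume also that $c=u_++u_-$ lies in the relative interior of $\tau$. Then the morphism $f\colon X\to Y$ induced by the minimal resolution of $\tau$ is pointed.*

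*Proof.* The union of the two cones is a strongly convex cone. So the corresponding open subset $V\subset Y$ is projective over an affine variety. Projection along $\tau$ gives a locally trivial fibration $q\colon f^{-1}(V)\to\mathbb P^1$. Its fibre is the minimal resolution of the toric surface of $\tau$. This surface has a tilting bundle $\bigoplus_j\mathcal O(\phi_j)$ consisting of line bundles, with $\phi_0=0$ ([VdB, Theorem B], [We, Section 5]).

Extend $\phi_j$ by $\phi_j(u_+)=0$ and $\phi_j(u_-)=\phi_j(c)$, and let $L_j$ be the resulting line bundle. Then $q_*(L_i^{-1}\otimes L_j)$ is a direct sum of line bundles on $\mathbb P^1$. There is one for each integral linear function $\mu$ on the span of $\tau$ with $\mu+\phi_j-\phi_i\ge0$ on $\tau$. Its degree is $(\mu+\phi_j-\phi_i)(c)\ge0$.

Hence $\bigoplus_jL_j\otimes q^*(\mathcal O\oplus\mathcal O(1))$ is a tilting bundle on $f^{-1}(V)$. Its summand for $j=0$ is pulled back from a generator on $V$, because $V$ is affine over $\mathbb P^1$. So Proposition 2.6 applies. ∎

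### 5.3. Compactifications

**Theorem 5.5.** *Every three-dimensional strongly convex rational polyhedral cone $\sigma$ belongs to a projective fan whose toric variety has a tilting bundle. If the facets of $\sigma$ are smooth, then all other cones can be chosen smooth.*

This implies Theorem 1.2, since a cone of smaller dimension is a face of a three-dimensional one.

*Proof.* We use Theorem 2.4 after each subdivision.

*Step 1: smooth facets.* We find such a fan in which all other maximal cones are simplicial and have a smooth facet. We use induction on the number $k$ of rays of $\sigma$.

For $k=3$, the cone is smooth or defines an isolated cyclic quotient singularity. So we use $\mathbb P^3$, or Theorem 4.1 and Remark 4.2.

For $k\ge4$, take such a fan for the cone $\gamma\supset\sigma$ of type II, and subdivide $\gamma$. The divisor $D_{v'}$ is $\mathbb Q$-Cartier and relatively ample, so the new fan is projective. Each of the three new simplicial cones shares a facet with $\sigma$. Proposition 5.1 applies.

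*Step 2: arbitrary facets.* We find a fan in which all other cones are simplicial, by induction on the number of singular facets. Let $\tau$ be a singular facet of $\sigma$. Choose $v'\in N$ on which the primitive inner normal of $\tau$ is $-1$. After adding a large interior lattice vector of $\tau$, all other inner normals are positive on $v'$.

In $\gamma=\sigma+\mathbb R_{\ge0}v'$, the facet $\tau$ is replaced by two smooth facets. Take a fan for $\gamma$ and cut $\gamma$ along $\tau$. The result is projective as in Step 1, and Corollary 2.7 applies. This proves the first assertion.

*Step 3: simplifying the other singular points.* Start with the fan from Step 1. A simplicial cone with a smooth facet has type $\frac1m(1,a,b)$ with $0\le a,b<m$. If it is different from $\sigma$ and $ab\neq0$, apply the subdivision of type I. By (5.1), the new cones have smaller index, and they again have smooth facets.

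After finitely many steps, every singular maximal cone other than $\sigma$ has type $\frac1m(1,a,0)$, up to order. Here $\gcd(a,m)=1$, because the ray generators are primitive. Such a cone has exactly one singular facet. So the remaining singularities form disjoint curves. Each of them satisfies the hypotheses of Lemma 5.4, except possibly the condition on $c$.

*Step 4: resolving the curves.* Consider one such curve, with cone $\tau$ of type $\frac1m(1,a)$. Let $w=\frac1m(1,a)$, an interior vector of $\tau$. Subdivide $\tau+\mathbb R_{\ge0}u_+$ at $w+u_+=\frac1m(1,a,m)$. This is of type I, and it replaces $c$ by $c+w$. It also creates a smooth cone and a cone of type $\frac1a(1,-m,m)$.

By (5.1), the procedure of Step 3 turns a cone of type $\frac1r(1,s,-s)$, with $s$ a unit modulo $r$, into cones of the same form. For $r>1$ such a cone has no zero weight. So the procedure resolves it completely.

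After enough repetitions, $c$ lies in the relative interior of $\tau$. Lemma 5.4 then resolves the curve. Doing this for every curve finishes the proof. ∎
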